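\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newenvironment{proof}[1][Proof]{\par\noindent{\bf #1:} }{\hfill$\Box$\par\medskip}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\W}{\mathcal W}
\newcommand{\mean}{\vec H}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\osc}{\operatorname{osc}}

\title{A logarithmic bound for the conformal factor\\ up to the sharp Willmore threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Kuwert and Sch\"atzle showed that, below certain levels of the Willmore energy, a closed surface of genus $p\geq1$ has a M\"obius image whose metric is uniformly equivalent to one of constant curvature. We prove this up to the optimal energy level in every codimension. If the energy is at least $\delta$ below that level, the logarithm of the conformal factor is bounded by $C(p+\log(8\pi/\delta))$ with an absolute constant $C$, and the same bound holds for the logarithmic distortion of Euclidean distances. The order $\log(1/\delta)$ is attained in $\R^3$ for every genus. The proof rests on a comparison of the Euclidean distance with the Green function, valid for all closed oriented surfaces of energy less than $8\pi$.
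\end{abstract}

\section{Introduction}

Let $f:\Sigma\to\R^n$, $n\geq3$, be a smooth immersion of a closed, connected, oriented surface of genus $p$, with induced metric $g$, second fundamental form $A$ and mean curvature vector $\mean={\rm tr}_gA$. Its Willmore energy is
\[
\W(f)=\frac14\int_\Sigma|\mean|^2\,d\mu_g .
\]
In terms of the tracefree part $A^\circ$, the theorems of Gau{\ss} and Gau{\ss}--Bonnet read
\begin{equation}\label{gauss}
K=\frac14|\mean|^2-\frac12|A^\circ|^2,\qquad
\W(f)=\frac12\int_\Sigma|A^\circ|^2\,d\mu_g+4\pi(1-p).
\end{equation}
Let $\beta^n_p$ be the infimum of $\W$ in genus $p$. Put $\tilde\beta^n_1=\infty$ and
\[
\tilde\beta^n_p=\min\Big\{4\pi+\sum_i(\beta^n_{p_i}-4\pi):1\leq p_i<p,\ \sum_ip_i=p\Big\},
\qquad \bar\omega^n_p=\min(8\pi,\tilde\beta^n_p).
\]
One has $\beta^n_p<\bar\omega^n_p$, see \cite{BK,KS}. Kuwert and Sch\"atzle \cite[Theorem 4.1]{KS} for $n=3,4$, and Sch\"atzle \cite{Sch} for all $n$, considered surfaces of genus $p\geq1$ with
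\begin{equation}\label{old}
\W(f)\leq\min(\bar\omega^n_p,\beta^n_p+e_n)-\delta,\qquad
e_3=4\pi,\quad e_4=\frac{8\pi}3,\quad e_n=2\pi\ \ (n\geq5).
\end{equation}
They proved that some M\"obius image of $f$ induces a metric $e^{2u}g_0$, where $g_0$ has constant curvature and $|u|\leq C(n,p,\delta)$. The constant is not explicit. Our main result removes the term $\beta^n_p+e_n$ and gives an explicit bound which does not involve $n$.

\medskip\noindent{\bf Theorem \ref{main}} {\em There is an absolute constant $C$ with the following property. Let $n\geq3$, $p\geq1$, $\delta>0$, and let $f:\Sigma\to\R^n$ have genus $p$ and $\W(f)\leq\bar\omega^n_p-\delta$. Let $g_0$ be the conformal metric of constant curvature and area one, and put $N=p+\log(8\pi/\delta)$. Then there is a M\"obius transformation $\phi$ such that $F=\phi\circ f$ induces the metric $e^{2u}g_0$ with
\[
\max_\Sigma|u|\leq CN,\qquad\mbox{and}\qquad
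e^{-CN}\leq\frac{|F(x)-F(y)|}{\dist_{g_0}(x,y)}\leq e^{CN}\quad\mbox{for all }x\neq y .
\]}

The level $\bar\omega^n_p$ is optimal for all $n$ and $p$. It equals $8\pi$ for $n=3$ by Marques and Neves \cite{MN}. It also equals $8\pi$ for $p\leq2$, since $\beta^n_1=2\pi^2$ by Ni and Wang \cite{NW}. Whenever $\bar\omega^n_p=8\pi$, the order $\log(1/\delta)$ is optimal too. For $n=3$ or $p=1$ the levels in (\ref{old}) are already sharp, and the improvement lies in the estimate, which appears to be new even for tori in $\R^3$.

Below $\bar\omega^n_p$, compactness of the conformal structures in every codimension is due to Kuwert and Li \cite{KL} and to Rivi\`ere \cite{Riv}. Scharrer, Schlierf and West \cite{SSW} describe the limits of conformally degenerating surfaces in $\R^3$ with energy tending to $8\pi$. Theorem \ref{main} says that a surface can degenerate at most polynomially in its energy deficit.

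The number $\tilde\beta^n_p$ enters only in the passage to constant curvature. The underlying estimate holds on the whole range below $8\pi$. To state it, let $G$ be the symmetric Green function of $g_0$, normalized by $\Delta_{g_0}G(\cdot,y)\,\mu_{g_0}=2\pi([y]-\mu_{g_0})$, where $[y]$ is the Dirac measure.

\medskip\noindent{\bf Theorem \ref{green}} {\em Let $f:\Sigma\to\R^n$ have genus $p\geq0$ and $\W(f)\leq8\pi-\delta$, where $\delta>0$. Then there is a function $k:\Sigma\to\R$ such that, with an absolute constant $C$,
\[
\big|\log|f(y)-f(z)|-G(y,z)-k(y)-k(z)\big|\leq C\Big(p+\log\frac{8\pi}\delta\Big)\quad\mbox{for all }y\neq z .
\]}

Two questions are not settled here. We do not know whether the summand $p$ can be dropped. Nor do we prove that $\bar\omega^n_p=8\pi$ for $n\geq4$ and $p\geq3$, which would follow from the expected inequality $\beta^n_q\geq6\pi$ for all $q\geq1$. Theorem \ref{sep} covers all energies below $8\pi$, at the price of a term involving the shortest separating geodesic.

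The paper is organized as follows. Section 2 expresses Simon's monotonicity identity \cite{Sim} through the flux of the logarithmic distance. Theorem \ref{green} is proved in Section 3 and Theorem \ref{main} in Section 4. Section 5 treats separating geodesics and optimality. The Hardy space estimates of M\"uller and \v Sver\'ak \cite{MS}, which give rise to the constants $e_n$, are not used. Their role is taken by the fact that the flux through a closed curve lies in $2\pi\Z$ up to an error which is quadratic in the curvature. This is shown in Section 6. Applying such an inequality on level sets is inspired by the isoperimetric approach to Wente's estimate, see Topping \cite{Top}.

\section{Preliminaries}

Throughout, $C$ and $c$ are positive absolute constants, as are the constants implied by $O(\cdot)$. We assume $\W(f)<8\pi$, so that $f$ is an embedding by the inequality of Li and Yau \cite{LY}.

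For an immersion $X$ avoiding the origin and its inversion $\hat X=X/|X|^2$, one has the classical formulae $|\hat A^\circ|^2\hat\mu=|A^\circ|^2\mu$ and
\begin{equation}\label{inv}
\frac14|\mean_{\hat X}|^2\hat\mu=\Big|\frac12\mean+2\frac{X^\perp}{|X|^2}\Big|^2\mu
=\frac14|\mean|^2\mu+2\,\Delta\log|X|\;\mu .
\end{equation}
For $y\in\Sigma$ let $f_y=(f-f(y))/|f-f(y)|^2$, and let $w_y=\frac14|\mean_{f_y}|^2\mu_{f_y}$, regarded as a measure on $\Sigma$. By (\ref{inv}) it has bounded density with respect to $\mu_g$, and
\[
\Delta_g\log|f-f(y)|\;\mu_g=2\pi[y]+\frac12\Big(w_y-\frac14|\mean|^2\mu_g\Big).
\]
Integration gives the monotonicity identity
\begin{equation}\label{mass}
w_y(\Sigma)=\W(f)-4\pi .
\end{equation}

Now fix two points $y\neq z$ and put
\[
X=f_z-f_z(y),\qquad v=\log|X|=\log\frac{|f-f(y)|}{|f-f(z)|\,|f(y)-f(z)|},
\]
with $v(y)=-\infty$ and $v(z)=+\infty$. From here on $\mu$, $A$, $\mean$, $K$, $\nabla$ and the length element $dl$ refer to $X$, unless indicated otherwise. Fluxes and Dirichlet integrals depend only on the conformal structure. We use the measures
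\[
a=w_z,\qquad b=w_y,\qquad\eta=a+b,\qquad m=2\eta+2|A^\circ|^2\mu .
\]
Since $\hat X$ and $f_y$ differ by a similarity, $a$ and $b$ are the Willmore measures of $X$ and $\hat X$. From (\ref{gauss}), (\ref{inv}) and (\ref{mass}) we get
\begin{equation}\label{lap}
\Delta v\;\mu=2\pi([y]-[z])+\frac12(b-a),
\end{equation}
\begin{equation}\label{meas}
\frac{|X^\perp|^2}{|X|^4}\,\mu\leq\frac12\eta,\qquad|A|^2\mu\leq m,\qquad m=6a+2b-4K\mu,\qquad m(\Sigma)\leq16\pi(p+2).
\end{equation}
Let $\Omega\subseteq\Sigma$ be open with smooth boundary and exterior conormal $\nu$, and assume $y\in\Omega$, $z\notin\overline\Omega$. By (\ref{lap}), the normalized flux of $v$ is
\begin{equation}\label{flux}
\Phi(\Omega):=\frac1{2\pi}\int_{\partial\Omega}\partial_\nu v\,dl=1+\frac{b(\Omega)-a(\Omega)}{4\pi}.
\end{equation}
Using (\ref{mass}) this can be written in two further ways:
\begin{align}
4\pi\,\Phi(\Omega)&=8\pi-\W(f)+b(\Omega)+a(\Sigma\setminus\Omega),\label{flux0}\\
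4\pi\,(2-\Phi(\Omega))&=8\pi-\W(f)+a(\Omega)+b(\Sigma\setminus\Omega).\label{flux2}
\end{align}
In particular $0<\Phi(\Omega)<2$.

We abbreviate $m(s)=m(\{v<s\})$, and likewise for $a,b,\eta$, and we put $\Theta(s)=1+(b(s)-a(s))/4\pi$. Almost every $s$ is a regular value of $v$. For such $s$ we have $2\pi\Theta(s)=\int_{\{v=s\}}|\nabla v|\,dl$, and $m'(s)$ is the integral over $\{v=s\}$ of the density $dm/d\mu$ divided by $|\nabla v|$. Note that $\eta'\leq m'$ and $\int_\R m'\,ds\leq m(\Sigma)$.

\begin{lemma}\label{area}
We have $\mu(\{|X|<r\})\leq6\pi r^2$ for all $r>0$, and $(\mu+a)(\{|X|<1\})\geq2$.
\end{lemma}
\begin{proof}
Integrate $1=e^{2v}|\nabla v|^2+|X^\perp|^2/|X|^2$ over $\{|X|<r\}$. The first term contributes at most $2\pi r^2$, by the coarea formula and $\Theta<2$. The second contributes at most $4\pi r^2$, by (\ref{meas}). Next let $B=\{|X|<1\}$. For almost all $r<1$, the divergence theorem gives
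\[
r^2\Big(2\pi-\frac12a(B)\Big)\leq2\pi r^2\,\Theta(\log r)=\int_{\{|X|<r\}}(2+\langle X,\mean\rangle)\,d\mu\leq3\mu(B)+a(B).
\]
Now let $r\nearrow1$.
\end{proof}

\begin{lemma}\label{level}
Let $s$ be a regular value of $v$. Denote by $\chi(s)$ the Euler characteristic of $\{v\leq s\}$, and by $\kappa$ the geodesic curvature of its boundary. Then
\begin{align}
\dist(\Theta(s),\Z)&\leq C\,m'(s),\label{quant}\\
\int_{\{v=s\}}\big|\kappa-|\nabla v|\big|\,dl&\leq C\sqrt{\eta'(s)m'(s)},\label{geod}\\
\big|m(s)-8a(s)-16\pi\Theta(s)+8\pi(1+\chi(s))\big|&\leq C\sqrt{\eta'(s)m'(s)}.\label{gb}
\end{align}
\end{lemma}
\begin{proof}
Apply Theorem \ref{hol} to each component of $\{v=s\}$ and add. By the Cauchy--Schwarz inequality and (\ref{meas}),
\[
\dist(\Theta(s),\Z)\leq C\Big(\int_{\{v=s\}}\Big(|A|+\frac{|X^\perp|}{|X|^2}\Big)dl\Big)^2\leq C\,m'(s)\int_{\{v=s\}}|\nabla v|\,dl .
\]
This is (\ref{quant}). If $e$ is a unit tangent of the level set, then $\kappa=(1+\langle X,A(e,e)\rangle)/|X^\top|$ and $|\nabla v|=|X^\top|/|X|^2$. Hence
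\[
\kappa-|\nabla v|=\frac1{|\nabla v|}\Big(\frac{|X^\perp|^2}{|X|^4}+\Big\langle\frac{X^\perp}{|X|^2},A(e,e)\Big\rangle\Big),
\]
and (\ref{geod}) follows from (\ref{meas}). Finally, (\ref{meas}) and the Gau{\ss}--Bonnet theorem give
\[
m(s)=6a(s)+2b(s)-8\pi\chi(s)+4\int_{\{v=s\}}\kappa\,dl .
\]
Inserting $b(s)=a(s)+4\pi(\Theta(s)-1)$ and (\ref{geod}) yields (\ref{gb}).
\end{proof}

\section{Green function estimates}

In this section $\W(f)\leq8\pi-\delta$ and $N=p+\log(8\pi/\delta)$. We write $|S|$ for the Lebesgue measure of a set $S\subseteq\R$. We first bound the set of scales on which the surface has density close to two.

\begin{lemma}\label{double}
We have $|\{\Theta\geq3/2\}|\leq CN$ and $\int_\R(\Theta-1)_+\,ds\leq CN$.
\end{lemma}
\begin{proof}
We may assume $\delta=8\pi-\W(f)$. Put $D=2-\Theta$. By (\ref{flux2}),
\[
4\pi D(s)=\delta+a(s)+b(\{v\geq s\}).
\]
The functions $\delta+a(s)$ and $\delta+b(\{v\geq s\})$ are monotone with values in $[\delta,4\pi]$. We divide $\R$ into at most $C\log(8\pi/\delta)$ intervals, on each of which both functions vary at most by a factor of two. Let $I$ be one of these intervals and $d=\inf_ID>0$. Then
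\[
D+a\leq Cd\quad\mbox{on }I,\qquad\int_I\eta'\,ds\leq Cd .
\]
In particular $|\{s\in I:\eta'(s)>d\}|\leq C$.

Let $S$ be the set of regular values $s\in I$ with $\eta'(s)\leq d$ and $\Theta(s)\geq3/2$. On $S$ we have $d\leq Cm'$ by (\ref{quant}). Therefore (\ref{gb}) gives
\[
\dist(m(s),8\pi\Z)\leq Cd+C\sqrt{d\,m'(s)}\leq C\sqrt{d\,m'(s)}\quad\mbox{for }s\in S .
\]
It follows that
\[
|S|\leq C\int_I\frac{d\cdot m'(s)}{d^2+\dist(m(s),8\pi\Z)^2}\,ds\leq C\big(1+\osc_Im\big),
\]
because $m(s)$ is monotone and $d/(d^2+\dist(\cdot,8\pi\Z)^2)$ has integral at most $\pi$ over each period. Summing over the intervals and using $m(\Sigma)\leq16\pi(p+2)$ proves the first claim. The second follows, since $(\Theta-1)_+\leq Cm'$ almost everywhere on $\{\Theta\leq3/2\}$, and $\Theta<2$.
\end{proof}

\begin{theorem}\label{green}
Let $f:\Sigma\to\R^n$ have genus $p\geq0$ and $\W(f)\leq8\pi-\delta$, where $\delta>0$. Then there is a function $k:\Sigma\to\R$ such that
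\[
\big|\log|f(y)-f(z)|-G(y,z)-k(y)-k(z)\big|\leq CN\quad\mbox{for all }y\neq z .
\]
In particular, the function $t=G(\cdot,y)-G(\cdot,z)$ satisfies
\begin{equation}\label{osc}
\osc_\Sigma\Big(\log\frac{|f-f(y)|}{|f-f(z)|}-t\Big)\leq CN .
\end{equation}
\end{theorem}
\begin{proof}
For fixed $y$, the function $L(\cdot,y)=\log|f-f(y)|-G(\cdot,y)$ has bounded Laplacian with respect to $g_0$, so it belongs to $C^1(\Sigma)$. We take $k(y)=\frac12L(y,y)$.

Fix $y\neq z$. The function $t$ solves $\Delta t\,\mu=2\pi([y]-[z])$ and has finitely many critical points. Moreover $\varphi=v-t$ equals $L(\cdot,y)-L(\cdot,z)$ up to a constant. Thus we have to bound
\[
\sigma=\varphi(z)-\varphi(y)=2\big(L(y,z)-k(y)-k(z)\big).
\]
For regular values $\tau$ of $t$, put $\Phi(\tau)=\Phi(\{t<\tau\})$. The equation for $t$ and the coarea formula give
\begin{align}
\sigma=\frac1{2\pi}\int_\Sigma\langle\nabla\varphi,\nabla t\rangle\,d\mu&=\int_\R(\Phi-1)\,d\tau,\label{id1}\\
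\frac1{2\pi}\int_\Sigma\langle\nabla\varphi,\nabla v\rangle\,d\mu&=\int_\R(\Theta-1)\,ds.\label{id2}
\end{align}
All integrals converge absolutely, as $\varphi\in C^1(\Sigma)$. The quantity (\ref{id2}) exceeds (\ref{id1}) by $\frac1{2\pi}\int|\nabla\varphi|^2d\mu$. Hence $\sigma\leq CN$ by Lemma \ref{double}.

For the lower bound we repeat the proof of (\ref{quant}) on the level sets of $t$, where $\int|\nabla t|\,dl=2\pi$. This gives $\dist(\Phi(\tau),\Z)\leq C\frac d{d\tau}m(\{t<\tau\})$, and so
\begin{equation}\label{quant2}
\int_\R\dist(\Phi,\Z)\,d\tau\leq CN .
\end{equation}
In view of (\ref{id1}) and $\Phi>0$, it remains to show that
\begin{equation}\label{goal}
|\{\Phi\leq1/2\}|\leq CN .
\end{equation}

We consider the scale invariant length and area
\[
\lambda(\tau)=\frac1{2\pi}\int_{\{t=\tau\}}\frac{dl}{|X|},\qquad\tilde\mu=\frac{\mu}{|X|^2}=\Big(|\nabla v|^2+\frac{|X^\perp|^2}{|X|^4}\Big)\mu .
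\]
By (\ref{flux0}) and the Cauchy--Schwarz inequality,
\begin{equation}\label{lam}
\lambda\geq\Phi\geq\frac\delta{4\pi},\qquad2\pi\lambda(\tau)^2\leq\int_{\{t=\tau\}}\frac{dl}{|X|^2|\nabla t|}.
\end{equation}
Subtracting $2\pi\Phi(\tau)$ from the last inequality, we get
\[
2\pi\big(\lambda(\tau)^2-\Phi(\tau)\big)\leq\int_{\{t=\tau\}}\Big(\langle\nabla\varphi,\nabla v\rangle+\frac{|X^\perp|^2}{|X|^4}\Big)\frac{dl}{|\nabla t|}.
\]
We integrate in $\tau$ and use (\ref{id2}), Lemma \ref{double}, (\ref{meas}) and (\ref{quant2}) to obtain
\[
\int_\R\big(\lambda^2-\Phi+\dist(\Phi,\Z)\big)\,d\tau\leq CN .
\]
The integrand is nonnegative because $\lambda\geq\Phi$, and it equals $\lambda^2$ where $\Phi\leq1/2$. Hence
\begin{equation}\label{thick}
|\{\Phi\leq1/2,\ \lambda>1/16\}|\leq CN .
\end{equation}

Now let $S_j=\{2^{-j-1}<\lambda\leq2^{-j}\}$ for $j\geq4$. Take $\tau_1<\tau_2$ in $S_j$, and put $U=\{\tau_1<t<\tau_2\}$ and $V=\tilde\mu(U)<\infty$. By (\ref{flux0}) we have $a(U)\leq4\pi\Phi(\tau_1)\leq\pi/4$. For $x\in U$, we apply (\ref{flux}) to the pair $x,z$ and the set $U$. This gives
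\begin{equation}\label{bdry}
\pi\leq2\pi-\frac12a(U)\leq\int_{\partial U}Q(x,x')\,\frac{dl(x')}{|X(x')|},\qquad Q(x,x')=\frac{|X(x')|}{|X(x)-X(x')|}.
\end{equation}
For fixed $x'$ and $r\geq2$ we have $|X|\geq|X(x')|/2$ on $\{Q(\cdot,x')>r\}$. Lemma \ref{area} for the pair $x',z$ shows that this set has $\tilde\mu$-measure at most $24\pi/r^2$. Thus
\[
\int_UQ(x,x')\,d\tilde\mu(x)\leq2V+\int_2^\infty\min\Big(V,\frac{24\pi}{r^2}\Big)dr\leq2V+C\sqrt V .
\]
Integrating (\ref{bdry}) with respect to $\tilde\mu$, we find $\pi V\leq4\pi\,2^{-j}(2V+C\sqrt V)$. As $j\geq4$, this implies $V\leq C4^{-j}$. On the other hand, (\ref{lam}) gives $V\geq c\,4^{-j}|S_j\cap(\tau_1,\tau_2)|$. We conclude that $|S_j|\leq C$.

By (\ref{lam}), at most $C\log(8\pi/\delta)$ of the sets $S_j$ are nonempty. Together with (\ref{thick}), this proves (\ref{goal}).
\end{proof}

\section{Bilipschitz bounds modulo the M\"obius group}

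We will show that, seen from any pair of points, the topology of $\Sigma$ is confined to $CN$ consecutive scales. This needs an energy gap which is uniform in $n$. We obtain one by the critical point theory for distance functions of Grove and Shiohama \cite{GS}.

\begin{lemma}\label{gap}
There is an absolute constant $c_0>0$ with $\beta^n_q\geq4\pi+c_0$ for all $n\geq3$ and $q\geq1$.
\end{lemma}
\begin{proof}
Let $f$ have genus $q$ and $\W(f)<8\pi$. Then $M=f_z(\Sigma\setminus\{z\})$ is a properly embedded surface which is not simply connected. Put $d=\dist(\cdot,M)$. We claim that some $P\notin M$ has distance at most $d(P)/2$ from the convex hull of its nearest points in $M$.

Otherwise, a partition of unity gives a smooth vector field $V$ on $\R^n\setminus M$ with $|V|\leq1$ and $\langle V(P),\xi-P\rangle>d(P)/2$ for all nearest points $\xi$ of $P$. Along its flow $d$ decreases at a rate of at least $1/2$. Cut off $V$ so that it vanishes near $M$ and is unchanged on $\{d\geq\varepsilon\}$. Span a given loop of $M$ by a disc in $\R^n$. In a time independent of $\varepsilon$, the flow moves the disc into $\{d\leq\varepsilon\}$ and keeps its boundary fixed. The disc stays in a fixed compact set, so for small $\varepsilon$ we can project it to $M$. Thus $M$ would be simply connected, and the claim follows.

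We scale and translate so that $d(P)=1$, $|P|\leq1/2$ and $0=\sum c_i\xi_i$ is a convex combination of nearest points of $P$. For $x\in M$ we then have $|x|\geq1/2$ and $|x-\xi_i|\leq4|x|$, hence
\[
\frac{|x^\perp|}{|x|^2}\leq16\sum_ic_i\frac{|(x-\xi_i)^\perp|}{|x-\xi_i|^2}.
\]
By (\ref{mass}) and (\ref{meas}), each quotient on the right has $L^2(M)$-norm at most $\sqrt{\W(f)-4\pi}$. The inversion of $M$ at the origin closes up to a compact M\"obius image of $f$. So (\ref{inv}) yields $\sqrt{\W(f)}\leq33\sqrt{\W(f)-4\pi}$, and the lemma follows.
\end{proof}

We return to a pair $y\neq z$ and the notation of Section 2. Let $\varepsilon_0>0$ be a small absolute constant. We call $s$ {\em good} if it is a regular value of $v$ with $\Theta(s)\leq3/2$ and $m'(s)\leq\varepsilon_0$. Interchanging $y$ and $z$ replaces $v$ by a constant minus $v$, swaps $a$ and $b$, and preserves the good level sets. The next lemma is a version of Simon's extension construction \cite{Sim} with constants independent of $n$.

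\begin{lemma}\label{cap}
If $s$ is good, then $\gamma=\{v=s\}$ is a single circle and $|\Theta(s)-1|\leq Cm'(s)$. Moreover, there is a smooth embedded copy $Y$ of $\R^2$, coinciding with a plane outside a compact set, such that $\W(Y)\leq Cm'(s)$, $Y\cap\partial B_{e^s}(0)=X(\gamma)$, and $Y$ is tangent to $X$ along $\gamma$.
\end{lemma}
\begin{proof}
By scaling we assume $s=0$, and we write $\varepsilon=m'(0)\leq\varepsilon_0$. On the level set we have $|\nabla v|=|X^\top|\leq1$. From (\ref{meas}) we get
\[
\int_\gamma(|A|^2+|X^\perp|^2)\,dl\leq C\varepsilon,\qquad\int_\gamma|A|\,dl\leq C\sqrt\varepsilon .
\]
For each component $\gamma_1$ of $\gamma$, Fenchel's inequality and (\ref{geod}) give
\[
2\pi\leq\int_{\gamma_1}(|\kappa|+|A|)\,dl\leq\int_{\gamma_1}|\nabla v|\,dl+C\sqrt\varepsilon .
\]
As $\int_\gamma|\nabla v|\,dl\leq3\pi$, there is only one component, and $|\Theta(0)-1|\leq C\varepsilon$ by (\ref{quant}). Since $|\nabla v|\leq1\leq|\nabla v|+|X^\perp|^2$, the length of $\gamma$ is $2\pi+O(\varepsilon)$.

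Along $\gamma$, the derivatives of the tangent plane and of $X^\perp$ are bounded by $C|A|$. Hence $|X^\perp|\leq C\sqrt\varepsilon$ on $\gamma$, and after a rotation all tangent planes along $\gamma$ are within $C\sqrt\varepsilon$ of ${\mathbb C}\times\{0\}\subseteq{\mathbb C}\times\R^{n-2}$. We use the coordinates
\[
\Psi(r,\vartheta,h)=e^r\big(\sqrt{1-|h|^2}\,e^{i\vartheta},h\big),\qquad h\in\R^{n-2},\ |h|\leq1/2 .
\]
For $|r|\leq1$, the first three derivatives of $\Psi$ and $\Psi^{-1}$ are bounded in operator norm by absolute constants. Along $\gamma$ we have $|h|+|dh/dl|\leq C\sqrt\varepsilon$, and so $|d\vartheta/dl|=1+O(\varepsilon)$. By the length estimate, $\vartheta:\gamma\to\R/2\pi\Z$ is a diffeomorphism. Thus near $\gamma$ the surface is a graph $h=h(r,\vartheta)$, with $|h|+|Dh|\leq C\sqrt\varepsilon$ for $r=0$.

The graph of $h=0$ is a plane. So any graph with small $|h|+|Dh|$ satisfies, for $|r|\leq1$,
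\[
|D^2h|\leq C(|A|+|h|+|Dh|),\qquad|A|\leq C(|D^2h|+|h|+|Dh|).
\]
By the first inequality, $h_0=h(0,\cdot)$ and $h_1=\partial_rh(0,\cdot)$ satisfy $\|h_0\|_{W^{2,2}}+\|h_1\|_{W^{1,2}}\leq C\sqrt\varepsilon$. Fix $\zeta\in C^\infty_c((-1,1))$ with $\zeta=1$ near $0$, and put
\[
\tilde h(r,\vartheta)=\zeta(r)\Big(h_0(\vartheta)+\int_\vartheta^{\vartheta+r}h_1\Big).
\]
Then $\tilde h$ agrees with $h$ to first order at $r=0$, and $\|\tilde h\|_{C^1}+\|\tilde h\|_{W^{2,2}}\leq C\sqrt\varepsilon$. Let $Y$ be the graph of $\tilde h$ together with the origin. The second inequality gives $\W(Y)\leq C\varepsilon$.
\end{proof}

At a good level we may therefore replace the inner part of $X$ by a disc, or the outer part by a planar end, and the new piece has energy at most $Cm'(s)$. A $C^{1,1}$ surface of genus $q$ with one planar end, obtained in this way, has energy at least $\beta^n_q-4\pi$. This follows by smoothing, inverting at a point off the surface, and using (\ref{mass}).

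\begin{lemma}\label{range}
Let $p\geq1$, $\W(f)\leq\bar\omega^n_p-\delta$ and $N=p+\log(8\pi/\delta)$. For any $y\neq z$ there are $s_-<s_+$ with $s_+-s_-\leq CN$, such that $\{v<s_-\}$ and $\{v>s_+\}$ are discs.
\end{lemma}
\begin{proof}
By Lemma \ref{double} and (\ref{meas}), the values which are not good form a set of measure at most $CN$. For good $s$, the circle $\{v=s\}$ divides $\Sigma$ into two connected pieces. The genus $q(s)$ of $\{v<s\}$ is nondecreasing in $s$. Let $S_q$ be the set of good $s$ with $q(s)=q$. Both $S_0$ and $S_p$ are nonempty, since good values occur near $-\infty$ and near $+\infty$. It therefore suffices to prove
\begin{equation}\label{sum}
\sum_{0<q<p}|S_q|\leq C\log\frac{8\pi}\delta .
\end{equation}

Let $s_1<s_2$ be good with $q(s_1)<q(s_2)$. Adding a disc and a planar end to $\{s_1\leq v\leq s_2\}$ gives a surface of positive genus. By Lemma \ref{gap},
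\[
a(s_2)-a(s_1)\geq c_0-C\varepsilon_0\geq c_0/2
\]
if $\varepsilon_0$ is small. Hence at most $1+8\pi/c_0$ of the sets $S_q$ are nonempty.

Now let $0<q<p$, take $s_1<s_2$ in $S_q$, and put $E=m'(s_1)+m'(s_2)$. We attach planar ends to $X|_{\{v\leq s_1\}}$ and to $\hat X|_{\{v\geq s_2\}}$. Since $b(s_2)-a(s_2)=4\pi(\Theta(s_2)-1)=O(E)$, we obtain
\begin{align*}
\beta^n_q-4\pi&\leq a(s_1)+CE,\\
\beta^n_{p-q}-4\pi&\leq b(\{v>s_2\})+CE\leq\W(f)-4\pi-a(s_2)+CE .
\end{align*}
We add these inequalities and use $\beta^n_q+\beta^n_{p-q}-4\pi\geq\tilde\beta^n_p\geq\W(f)+\delta$. The result is
\[
\delta+a(s_2)-a(s_1)\leq CE .
\]
As $\chi(s_1)=\chi(s_2)$, (\ref{gb}) gives $m(s_2)-m(s_1)\leq8(a(s_2)-a(s_1))+CE$. Altogether,
\[
\delta+\int_{s_1}^{s_2}m'\,ds\leq C_1\big(m'(s_1)+m'(s_2)\big)
\]
with an absolute constant $C_1$. So at most one $s\in S_q$ has $m'(s)<\delta/2C_1$, and each of the sets $\{s\in S_q:2^{-j-1}<m'(s)\leq2^{-j}\}$ has measure at most $4C_1$. Since $m'\leq\varepsilon_0$ on $S_q$, we get $|S_q|\leq C\log(8\pi/\delta)$, and (\ref{sum}) follows.
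\end{proof}

\begin{theorem}\label{main}
Let $n\geq3$, $p\geq1$, $\delta>0$, and let $f:\Sigma\to\R^n$ have genus $p$ and $\W(f)\leq\bar\omega^n_p-\delta$. Let $g_0$ be the conformal metric of constant curvature and area one, and put $N=p+\log(8\pi/\delta)$. Then there is a M\"obius transformation $\phi$ such that $F=\phi\circ f$ induces the metric $g=e^{2u}g_0$ with
\[
\max_\Sigma|u|\leq CN,\qquad\mbox{and}\qquad
e^{-CN}\leq\frac{|F(x)-F(y)|}{\dist_{g_0}(x,y)}\leq e^{CN}\quad\mbox{for all }x\neq y .
\]
The constant $C$ is absolute.
\end{theorem}
\begin{proof}
We call a subset of $\Sigma$ {\em trivial} if it is contained in an open topological disc.

\smallskip\noindent{\em Step 1: Choice of $\phi$.} Fix $z_0\in\Sigma$ and let $Z=f_{z_0}$, with $Z(z_0)=\infty$. Let $r_0$ be the infimum of all $r$ such that $\{|Z-Z(y)|\geq r\}$ is trivial for some $y\neq z_0$. Clearly $r_0<\infty$. Also $r_0>0$. Indeed, $|f-f(y)|\leq({\rm diam}\,f(\Sigma))^2|Z-Z(y)|$, and the complement of a sufficiently small set contains a noncontractible loop.

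After dilating $f$ and translating $Z$, we may assume that $r_0=1/2$, that $Z$ passes through the origin, and that $\{|Z|\geq1\}$ is trivial. In Lemma \ref{range} for a pair $y,z_0$ we have $e^{s_+}\geq r_0$. Therefore
\begin{equation}\label{trivZ}
\{|Z-Z(y)|<e^{-CN}\}\mbox{ is trivial for all }y\neq z_0 .
\end{equation}

We find a center of inversion by counting, as in \cite[Section 4]{KS}. Suppose that every point of $(4\Z^3\times\{0\})\cap B_R(0)$ has distance less than one from the image of $Z$. Then $B_{R+2}(0)$ contains at least $cR^3$ disjoint unit balls centered on the surface, and Lemma \ref{area} gives $cR^3\leq6\pi(R+2)^2+4\pi$. So for an absolute constant $R$ there is a point $P$ with $|P|\leq R-1$ and $|Z-P|\geq1$ on $\Sigma$. We put
\[
F=\frac{Z-P}{|Z-P|^2}.
\]
This is a M\"obius image of $f$ with $|F|\leq1$. From $2\mu_g(\Sigma)=-\int\langle F,\mean_F\rangle\,d\mu_g$ we get $\mu_g(\Sigma)\leq\W(F)<8\pi$.

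The set $\{|F|\leq1/R\}$ is contained in $\{|Z|\geq1\}$, so it is trivial. On $\{|F|\geq1/4R\}$ we have $|Z(x)-Z(y)|\leq16R^2|F(x)-F(y)|$. Distinguishing the cases $|F(y)|\leq1/2R$ and $|F(y)|>1/2R$, we deduce from (\ref{trivZ}) that
\begin{equation}\label{trivF}
\{|F-F(y)|<r_1\}\mbox{ is trivial for all }y\in\Sigma,\quad\mbox{where }r_1=e^{-CN}.
\end{equation}
From now on we apply Theorem \ref{green} to $F$. For a pair $y\neq z$, we add a constant to $t=G(\cdot,y)-G(\cdot,z)$ so that (\ref{osc}) becomes
\begin{equation}\label{tF}
t=\log\frac{|F-F(y)|}{|F-F(z)|}+O(N).
\end{equation}

\smallskip\noindent{\em Step 2: The lower bound.} Let $y\in\Sigma$. By (\ref{trivF}) there is a point $z$ with $|F(z)-F(y)|\geq r_1$. By (\ref{tF}) we can choose a regular value $\tau_0=O(N)$ of $t$ such that $|F-F(y)|<r_1/2$ on $\Omega=\{t<\tau_0\}$. Thus $\overline\Omega$ is trivial. Both $\Omega$ and $\{t>\tau_0\}$ are connected by the maximum principle, so $\Omega$ is a disc. If $\zeta$ maps $\Omega$ conformally onto the unit disc with $\zeta(y)=0$, then $t=\tau_0+\log|\zeta|$. By (\ref{tF}), there is $r_2=e^{-CN}$ such that $|F(x)-F(y)|\leq r_2$ implies
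\[
x\in\Omega,\qquad|\zeta(x)|\leq1/2,\qquad|\zeta(x)|\leq e^{CN}|F(x)-F(y)|.
\]
Since $g_0$ has nonpositive curvature, its area density in the coordinate $\zeta$ is subharmonic. Its integral is at most one, so the density is at most $4/\pi$ on $\{|\zeta|\leq1/2\}$. Hence
\begin{equation}\label{local}
\dist_{g_0}(x,y)\leq e^{CN}|F(x)-F(y)|\quad\mbox{if }|F(x)-F(y)|\leq r_2 .
\end{equation}
Letting $x\to y$ we obtain $u\geq-CN$.

\smallskip\noindent{\em Step 3: The injectivity radius.} By (\ref{trivF}), every noncontractible loop has $g$-length at least $r_1$. If $\Sigma$ contains a conformal copy of the cylinder $(0,M)\times\R/\Z$ with noncontractible circles, then the Cauchy--Schwarz inequality gives $Mr_1^2\leq\mu_g(\Sigma)<8\pi$.

For $p=1$, the complement of a simple closed $g_0$-geodesic of length $\ell$ is such a cylinder, with $M=1/\ell^2$. For $p\geq2$, a simple closed geodesic of length $\ell\leq1$ in the hyperbolic metric $4\pi(p-1)g_0$ has a collar with $M\geq1/\ell$, see \cite[Chapter 4]{Bus}. In both cases we can choose $\varrho=e^{-CN}$ such that $3\varrho$ is below the injectivity radius of $g_0$ and $4\pi(p-1)\varrho^2\leq1$. Geodesic discs of radius $\varrho$ have area at least $\pi\varrho^2$, so
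\begin{equation}\label{diam}
{\rm diam}_{g_0}\Sigma\leq e^{CN}.
\end{equation}

\smallskip\noindent{\em Step 4: The upper bound.} We use the classical argument of Gr\"otzsch and Lavrentiev for disjoint discs. Given $y$, choose $z$ with $\dist_{g_0}(y,z)=2\varrho$. Let $\zeta_y,\zeta_z$ map the geodesic discs of radius $\varrho$ about $y,z$ conformally onto the unit disc, sending the centers to $0$. Near the poles,
\[
t=\log|\zeta_y|+c_y+O_t(|\zeta_y|),\qquad t=-\log|\zeta_z|-c_z+O_t(|\zeta_z|),
\]
with harmonic error terms whose bounds depend on $t$. By Green's formula, the Dirichlet integral of $t$ outside $\{|\zeta_y|<\varepsilon\}\cup\{|\zeta_z|<\varepsilon\}$ equals $2\pi(2\log(1/\varepsilon)-c_y-c_z)+o(1)$ as $\varepsilon\to0$. Each of the two annuli $\{\varepsilon<|\zeta_y|<1\}$, $\{\varepsilon<|\zeta_z|<1\}$ contributes at least $2\pi\log(1/\varepsilon)$, because $t$ has flux $\pm2\pi$ through its circles. Thus $c_y+c_z\leq0$.

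Now $|\zeta_y|$ is comparable to $\dist_{g_0}(\cdot,y)/\varrho$ with absolute constants. So (\ref{tF}) gives
\[
c_y=u(y)+\log\varrho-\log|F(y)-F(z)|+O(N),
\]
and the same formula holds for $c_z$ with $u(z)$. As $|F|\leq1$, we get $u(y)+u(z)\leq CN$. By Step 2 this implies $u(y)\leq CN$.

We have shown $|u|\leq CN$, which also gives $|F(x)-F(y)|\leq e^{CN}\dist_{g_0}(x,y)$. The opposite estimate follows from (\ref{local}) and (\ref{diam}).
\end{proof}

\section{Separating geodesics and sharpness}

If $\tilde\beta^n_p$ should be less than $8\pi$, short separating geodesics are the only obstruction in the remaining range of energies.

\begin{theorem}\label{sep}
Let $f:\Sigma\to\R^n$ have genus $p\geq2$ and $\W(f)\leq8\pi-\delta$. Let $\ell_*$ be the least length of a separating simple closed geodesic in the conformal metric of curvature $-1$. Then the conclusion of Theorem \ref{main} holds with $N=p+\log(8\pi/\delta)+1/\ell_*$.
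\end{theorem}
\begin{proof}
The bound $\W(f)\leq\tilde\beta^n_p-\delta$ was used only to estimate $|S_q|$ for $0<q<p$ in Lemma \ref{range}. For $s_1<s_2$ in $S_q$, the set $\{s_1<v<s_2\}$ is an annulus homotopic to a separating simple closed geodesic. The Dirichlet integral of $v$ over it is at most $4\pi(s_2-s_1)$, so its modulus is at least $(s_2-s_1)/4\pi$. The annulus lifts to the annular cover of $\Sigma$ belonging to that geodesic, which has modulus at most $\pi/\ell_*$. Hence $|S_q|\leq4\pi^2/\ell_*$. The rest of the proof is unchanged.
\end{proof}

We turn to optimality. The following examples consist of pieces of spheres and M\"obius images of catenoids, in the spirit of K\"uhnel and Pinkall \cite{KP}.

\begin{proposition}\label{example}
For every $p\geq1$ there are smooth surfaces $f_j:\Sigma\to\R^3\subseteq\R^n$ of genus $p$, with $0<\delta_j=8\pi-\W(f_j)\to0$, which have the following property. If a compact M\"obius image of $f_j$ in $\R^n$ induces the metric $e^{2u}g_0$, where $g_0$ has constant curvature, then
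\[
\osc_\Sigma u\geq\frac12\log\frac1{\delta_j}-\frac12\log\log\frac1{\delta_j}-C(p).
\]
\end{proposition}
\begin{proof}
For large $T$ consider the neck $\{(\cosh\tau\,e^{i\vartheta},\tau):|\tau|\leq T\}$. Along its boundary circles it is tangent to two disjoint spheres $S_\pm$, with radius $R=\cosh^2T$ and centers $\pm de_3$, where $d=T+\sinh T\cosh T$. Both are orthogonal to $\partial B_\rho(0)$, where
\[
\rho^2=d^2-R^2=\big(\tfrac12+o(1)\big)\,Te^{2T}.
\]
Identify $\R^3\cup\{\infty\}$ with $S^3$ by applying the inverse stereographic projection to $x/\rho$. Then the neck has spherical diameter $o(1)$. The isometries of $S^3$ fixing $\pm\rho e_3$ preserve $S_+$ and $S_-$, and one of them is the inversion $I$ in $\partial B_\rho(0)$.

We use $I$ to place a second neck at $\infty$. By further such isometries we place necks at $p-1$ distinct points of $\{|x|=\rho,\ x_3=0,\ x_1<0\}$, in directions independent of $T$. We remove from $S_\pm$ the small caps bounded by the necks. The result is a closed $C^{1,1}$ surface of genus $p$. Each neck has $\frac12\int|A^\circ|^2d\mu=4\pi\tanh T$, so by (\ref{gauss}) the energy is
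\[
8\pi-4\pi(p+1)(1-\tanh T).
\]
We smooth the surface, with arbitrarily small changes of metric and energy. Then the deficit $\delta$ satisfies $\log(1/\delta)=2T+O_p(1)$.

Let $\gamma$ be the waist $\{\tau=0\}$ of the first neck, and normalize $g_0$ to area one. The part of the surface in $\{x_1>0\}$ is half of a torus of revolution. Its profile curves satisfy $\int dl/r\leq CT$, where $r$ is the distance to the axis. So they form a family of extremal length at most $CT$. Each of them has intersection number $\pm1$ with $\gamma$, hence any cylinder homotopic to $\gamma$ has modulus at most $CT$. By the facts recalled in Step 3 above, the length of $\gamma$ satisfies $L_{g_0}(\gamma)\geq c(p)/T$.

A M\"obius transformation multiplies lengths by a constant, or by a constant times $|x-P|^{-2}$ with $P\in\R^n$. In the second case we may assume $|P|\geq\rho$, because $I$ maps our surface to one of the same kind. The factor is then at most $C|P|^{-2}$ on $\gamma$. It is at least $c|P|^{-2}$ on $B_\rho(0)$, where the surface has area at least $c\rho^2$. In both cases the new metric $g=e^{2u}g_0$ satisfies
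\[
e^{-\osc u}\,\frac{c(p)}T\leq\frac{L_g(\gamma)}{\sqrt{\mu_g(\Sigma)}}\leq\frac C\rho .
\]
Thus $\osc u\geq T-\frac12\log T-C(p)$, which is the claim.
\end{proof}

Hence the order $\log(1/\delta)$ in Theorem \ref{main} is optimal whenever $\bar\omega^n_p=8\pi$, and $\bar\omega^n_p$ cannot be replaced by a number greater than $8\pi$. That no number greater than $\tilde\beta^n_p$ is admissible was shown in \cite[Section 5]{KS}, by an argument valid for every $n$. Gluing inverted surfaces of lower genus into a round sphere, at smaller and smaller scales, produces degenerating conformal structures with energy tending to $\tilde\beta^n_p$. By the lemma proved there, bounds for $\W$ and $\max|u|$ would confine these structures to a compact subset of the moduli space. So the level $\bar\omega^n_p$ is optimal for all $n$ and $p$.

\section{Flux through closed curves}

In this section we prove the inequality used for (\ref{quant}) and (\ref{quant2}). We compare parallel transport of spinors along a surface and along its inversion. Two classical ideas enter. An inversion acts on spinors by Clifford multiplication with $X/|X|$, and holonomy is controlled by the square of a length, as in the isoholonomic problem \cite{Mon}.

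\begin{theorem}\label{hol}
Let $X$ be an immersion of an oriented surface into $\R^n\setminus\{0\}$, and let $\gamma$ be a smooth regular closed curve in the surface with unit conormal $\nu$. Then
\[
\Big|\exp\Big(i\int_\gamma\partial_\nu\log|X|\,dl\Big)-1\Big|\leq\Big(\int_\gamma\Big(|A|+\frac{|X^\perp|}{|X|^2}\Big)dl\Big)^2 .
\]
\end{theorem}
\begin{proof}
First let $\psi:[0,\ell]\to{\mathbb C}^d$ be any curve of unit vectors with $\langle\psi',\psi\rangle=0$ for the Hermitian product. Then
\begin{equation}\label{horiz}
|\langle\psi(\ell),\psi(0)\rangle-1|=\Big|\int_0^\ell\langle\psi'(l),\psi(0)-\psi(l)\rangle\,dl\Big|\leq\frac12\Big(\int_0^\ell|\psi'|\,dl\Big)^2 .
\end{equation}

Choose a Clifford module ${\mathbb C}^d$ for $\R^n$. This means that vectors $\xi\in\R^n$ act, linearly in $\xi$, by Hermitian matrices with $\xi\xi'+\xi'\xi=2\langle\xi,\xi'\rangle$ for all $\xi,\xi'$. In particular unit vectors act isometrically.

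Parametrize $\gamma$ by arclength on $[0,\ell]$. Let $e_1=dX(\nu)$, $e_2=X'$ and $\Gamma=ie_1e_2$. Then $\Gamma$ is a Hermitian involution which anticommutes with tangent vectors and commutes with normal vectors. In particular both $1$ and $-1$ are eigenvalues. The tangential terms in its derivative cancel, so
\[
\Gamma'=i\big(A(e_1,e_2)\,e_2+e_1\,A(e_2,e_2)\big),\qquad\|\Gamma'\|\leq2|A|,\qquad\Gamma\Gamma'=-\Gamma'\Gamma .
\]
Solve $\psi'=\frac12\Gamma'\Gamma\psi$, starting from a unit vector with $\Gamma\psi(0)=\psi(0)$. As $\Gamma'\Gamma$ is skew-Hermitian, we have $|\psi|=1$. The function $\Gamma\psi$ solves the same initial value problem. Hence
\[
\Gamma\psi=\psi,\qquad\Gamma\psi'=-\psi',\qquad\langle\psi',\psi\rangle=0,\qquad|\psi'|\leq|A| .
\]

Now let $\omega=X/|X|$, and define $\theta$ by $\theta(0)=0$ and $\theta'=\partial_\nu\log|X|=\langle\omega,e_1\rangle/|X|$. From $\omega'=(e_2-\langle\omega,e_2\rangle\omega)/|X|$ we compute
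\[
\omega\omega'=\frac{\langle\omega,e_1\rangle e_1e_2+\omega^\perp e_2}{|X|}=-i\theta'\,\Gamma+\frac{X^\perp e_2}{|X|^2}.
\]
Therefore the unit vector $\hat\psi=e^{i\theta}\omega\psi$ satisfies
\[
\hat\psi'=e^{i\theta}\omega\,\big(i\theta'\psi+\omega\omega'\psi+\psi'\big)=e^{i\theta}\omega\,\Big(\frac{X^\perp e_2}{|X|^2}\,\psi+\psi'\Big).
\]
The last bracket lies in the $(-1)$-eigenspace of $\Gamma$. Thus $\langle\hat\psi',\hat\psi\rangle=0$, and moreover $|\hat\psi'|\leq|A|+|X^\perp|/|X|^2$. Since $\gamma$ is closed, we have $\omega(\ell)=\omega(0)$, and so
\[
\langle\hat\psi(\ell),\hat\psi(0)\rangle=e^{i\theta(\ell)}\langle\psi(\ell),\psi(0)\rangle .
\]
It follows that
\[
|e^{i\theta(\ell)}-1|\leq|\langle\psi(\ell),\psi(0)\rangle-1|+|\langle\hat\psi(\ell),\hat\psi(0)\rangle-1|.
\]
Applying (\ref{horiz}) to $\psi$ and to $\hat\psi$ proves the theorem.
\end{proof}

\end{document}
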